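\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{adef}{Definition}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Sub}{\textup{\textbf{p-\#}\textsc{Sub}}}
\newcommand{\Prop}{\textup{\textbf{p-\#}\textsc{Property}}}

\numberwithin{equation}{section}

\begin{document}

\title{A treewidth dichotomy for approximately counting small subgraphs of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arvind and Raman showed in 2002 that the copies of a small pattern graph in a large host can be counted approximately in fixed-parameter time when the pattern has bounded treewidth. Whether bounded treewidth is necessary is a long-standing question. We answer it for hosts that may have parallel edges. For every recursively enumerable class of patterns of unbounded treewidth, no fpt-algorithm can estimate the number of copies to within a polynomial factor, or sample an approximately uniform copy, unless \textsc{Clique} has a randomised fpt-algorithm. Neither graph is coloured, multiplicities are given in unary, and the class need not have any closure property. The same dichotomy holds for counting subgraphs of a given order with any decidable property. For simple hosts, we obtain the dichotomy for all classes of patterns in which every edge has been subdivided at least once.
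\end{abstract}

\section{Introduction}

Many parameterised problems ask whether a large structure contains a small witness, and in applications we often need to know roughly how many witnesses there are. Meeks \cite{meeks-enum} showed that a decision oracle can be used to list all the witnesses, and hence to count them efficiently when they are few. When they are very numerous, random sampling gives a good estimate. She pointed out that these two methods leave a wide range uncovered. Dell, Lapinskas and Meeks \cite{dlm} later covered the whole range, under the stronger assumption that we can decide whether there is a \emph{colourful} witness in a coloured instance.

The central example is that of counting copies of a pattern graph $H$ in a host $G$. Exact counting is tractable only for patterns of bounded vertex cover number \cite{cm}, while approximate counting is tractable for all patterns of bounded treewidth \cite{ar}. The colourful decision problem is W[1]-hard for every recursively enumerable class of patterns of unbounded treewidth \cite{meeks-tw}, so the method of \cite{dlm} goes no further. This does not show that approximate counting is hard, since the counting problem has no colours. We are left with the question of whether \emph{every} class of unbounded treewidth gives a hard problem (see \cite{meeks-tw} and \cite[Section 7]{br}).

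We study this question for hosts that may have parallel edges. Patterns are always simple graphs. The size $\|G\|$ of a multigraph is its number of vertices plus its number of edges, with parallel edges counted separately. For a class $\mathcal{H}$ of graphs, the problem is as follows.

\begin{quote}
$\Sub(\mathcal{H})$\\
\textit{Input:} A graph $H \in \mathcal{H}$ and a multigraph $G$.\\
\textit{Parameter:} $h = |V(H)|$.\\
\textit{Question:} How many subgraphs of $G$ are isomorphic to $H$?
\end{quote}

\noindent
Our main result is a complete classification. The algorithmic notions in its statement are defined in Section \ref{sec:param}.

\begin{thm}\label{thm:main}
Suppose that \textsc{Clique} has no randomised fpt-algorithm, and let $\mathcal{H}$ be any recursively enumerable class of graphs. Then the following are equivalent:
\begin{enumerate}
\item $\mathcal{H}$ has bounded treewidth;
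\item $\Sub(\mathcal{H})$ has an FPTRAS;
\item $\Sub(\mathcal{H})$ has a polynomial-factor fpt-approximation;
\item $\Sub(\mathcal{H})$ has an fpt-sampler.
\end{enumerate}
\end{thm}

The proof also applies when we count all subgraphs that have some property. Here $\mathcal{H}$ is closed under isomorphism, and again subgraphs need not be induced.

\begin{quote}
$\Prop(\mathcal{H})$\\
\textit{Input:} A multigraph $G$ and $h \in \mathbb{N}$.\\
\textit{Parameter:} $h$.\\
\textit{Question:} How many $h$-vertex subgraphs of $G$ belong to $\mathcal{H}$?
\end{quote}

\begin{thm}\label{thm:property}
For every decidable class $\mathcal{H}$, Theorem \ref{thm:main} also holds with $\Prop(\mathcal{H})$ in place of $\Sub(\mathcal{H})$.
\end{thm}

The limitation of Theorem \ref{thm:main} is that its proof needs parallel edges; we do not settle the question for all patterns when the host must be simple. (Theorem \ref{thm:property} does not extend to simple hosts, where the class of all graphs has an FPTRAS by sampling $h$-sets of vertices.) We can, however, remove the parallel edges for a large family of patterns. Call a graph \emph{subdivided} if it has no cycle of length three or four, and no two of its vertices of degree at least three are adjacent. This includes any graph obtained from a simple graph by replacing the edges with paths of length at least two, with no restriction on the degrees or on how the lengths vary.

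\begin{thm}\label{thm:simple}
If every graph in $\mathcal{H}$ is subdivided, then Theorem \ref{thm:main} also holds when $G$ is required to be a simple graph.
\end{thm}

The closest earlier hardness results concern the decision problem, which is no harder than approximate counting. Grohe \cite{grohe} conjectured that it is W[1]-hard for every class of unbounded treewidth. This was proved for complete bipartite graphs by Lin \cite{lin}, and for grids and walls by Chen, Grohe and Lin \cite{cgl}. For the related problem of approximately counting homomorphisms, Bulatov and \v{Z}ivn\'y \cite{bz} proved hardness under an additional structural condition on the class. Our results do not go through the decision problem: the multigraphs we construct always contain many copies of $H$.

The difficulty in the uncoloured setting is that $H$ may fit into the host in unintended ways. Unintended copies can outnumber the intended ones by a factor whose exponent grows with $h$, whereas the multiplicity of an edge supplies only a fixed polynomial factor. Our first step is to give a high multiplicity to the edges of a forest. This amounts to charging a copy of $H$ a fee for each connected piece into which it is broken, and reduces the analysis to one about minors of $H$.

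There are then two cases. If $H$ has a large complete bipartite minor, we build a random host in which the fees can be recovered only by finding a clique. This construction is based on Lin's idea \cite{lin} of using common neighbourhoods to measure how many vertices a set of edges spans. If $H$ has no such minor, we use Marx's grid tiling problem \cite{marx}, and attach all the alternatives for a given tile to one shared set of vertices. Shared vertices also appear in the frames of \cite{cgl}. Their purpose here is to ensure that a copy of $H$ making substantial use of two alternatives would contain the excluded minor.

Section \ref{sec:param} contains definitions and the algorithm for bounded treewidth. We describe the host in Section \ref{sec:host}, and treat the two cases in Sections \ref{sec:dense} and \ref{sec:sparse}. Theorems \ref{thm:main} and \ref{thm:property} are proved in Section \ref{sec:dichotomy}, and Theorem \ref{thm:simple} in Section \ref{sec:simple}.

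\section{Parameterised approximate counting}
\label{sec:param}

Let $N$ be the number of subgraphs to be counted. We consider three kinds of randomised algorithm, where $f$ denotes a computable function and $\alpha$ a positive integer constant:
\begin{itemize}
\item an \emph{FPTRAS} takes $\epsilon > 0$ as a further input, runs in time $f(h)(\|G\|/\epsilon)^{\alpha}$, and with probability at least $3/4$ returns a number between $(1-\epsilon)N$ and $(1+\epsilon)N$;
\item a \emph{polynomial-factor fpt-approximation} runs in time $f(h)\|G\|^{\alpha}$, and with probability at least $3/4$ returns a number within a factor $f(h)\|G\|^{\alpha}$ of $N$;
\item an \emph{fpt-sampler} runs in time $f(h)\|G\|^{\alpha}$ and, if $N>0$, has an output distribution within total variation distance $1/4$ of the uniform distribution on the $N$ subgraphs.
\end{itemize}

Write $\mu(u,v)$ for the number of edges of $G$ joining $u$ and $v$. An \emph{embedding} of a graph $F$ in $G$ is an injection $\varphi: V(F) \rightarrow V(G)$ together with a choice, for each $uv \in E(F)$, of an edge joining $\varphi(u)$ and $\varphi(v)$. Thus $\varphi$ gives rise to $\prod_{uv \in E(F)} \mu(\varphi(u),\varphi(v))$ embeddings. Every copy of $F$ is the image of exactly $|\mathrm{Aut}(F)|$ embeddings, so we may count and sample embeddings instead of subgraphs.

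The algorithm of Arvind and Raman \cite{ar} is unaffected by parallel edges; we recall the argument.

\begin{prop}\label{prop:easy}
If $\mathcal{H}$ has bounded treewidth, then $\Sub(\mathcal{H})$ has an FPTRAS and an fpt-sampler. If $\mathcal{H}$ is also decidable, the same is true of $\Prop(\mathcal{H})$.
\end{prop}
\begin{proof}
Take a family of $2^{O(h)}\log \|G\|$ maps $V(G) \rightarrow V(H)$ such that every $h$-set of vertices is mapped injectively by at least one of them \cite{nss}, and close it under permutations of $V(H)$. For each map $\kappa$ in the family, consider the set of embeddings for which $\kappa \circ \varphi$ is the identity. Injectivity is automatic here, so dynamic programming over a tree decomposition of $H$ computes the size of this set and samples from it. These sets cover all embeddings, and membership in them is easy to test. The Karp--Luby method for unions of sets \cite{klm} therefore gives an FPTRAS, and a sampler of any desired constant accuracy. For $\Prop(\mathcal{H})$ we apply this to each isomorphism type of $h$-vertex graph in $\mathcal{H}$.
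\end{proof}

For the hardness results we need two classical theorems about minors.

\begin{thm}[Robertson and Seymour \cite{rs}]\label{thm:grid}
For every planar graph $J$, every graph of sufficiently large treewidth has $J$ as a minor.
\end{thm}

\begin{thm}[Mader \cite{mader}]\label{thm:mader}
A simple graph $M$ with no $K_t$ minor has at most $2^t|V(M)|$ edges.
\end{thm}

We reduce from \textsc{Multicolour Clique}, which is equivalent to \textsc{Clique} under fpt-reductions \cite{fhrv}. An instance is an $n$-vertex graph $\Gamma$ whose vertex set is partitioned into independent sets $V_1,\ldots,V_k$, and the question is whether $\Gamma$ has a $k$-clique. We may assume $k \geq 4$. A positive integer $g$ will control the size of the gap in our reduction, and we set
$$K = \binom{k}{2} \qquad \text{and} \qquad L = 2K^2 + gK.$$
From now on all patterns have at most $h$ vertices. We write $x \lesssim y$ if $x \leq \gamma y$ for some $\gamma$ that is a computable function of $h$, $k$ and $g$ alone. By adding isolated vertices to $\Gamma$, we may assume that $n$ exceeds any given computable function of these three numbers.

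\section{The host multigraph}
\label{sec:host}

In this section we describe how to build a host from a minor $J$ of the pattern, and identify the properties that the construction must have.

A \emph{model} of $J$ in $H$ consists of a spanning forest $T$ of $H$, a distinct component $T_a$ of $T$ for each $a \in V(J)$, and an edge $e_{ab}$ of $H$ between $T_a$ and $T_b$ for each $ab \in E(J)$. The other components of $T$ are called \emph{spare}. A model exists whenever $J$ is a minor of $H$, since we can take the unused vertices to be spare components.

A \emph{template} over $J$ consists of:
\begin{itemize}
\item a simple graph $B$, whose vertices we call \emph{nodes}, and a homomorphism $\pi: B \rightarrow J$;
\item a positive integer $\Lambda$, and a weight $\omega(e) \in \{1,\ldots,\Lambda^2\}$ for each edge $e$ of $B$;
\item for each node a \emph{label}, which is a set of at most two vertices of $\Gamma$.
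\end{itemize}

Given a model and a template, we define the \emph{host} $G$ as follows. Take a copy $T_z$ of $T_{\pi(z)}$ for each node $z$, and $\Lambda$ copies of each spare component, all vertex-disjoint. The vertices of these trees are the vertices of $G$, and there are three kinds of pair.
\begin{enumerate}
\item Two vertices that are adjacent in one of the trees form a \emph{tree pair}, and are joined by $\Lambda$ edges.
\item For each $zz' \in E(B)$, the copies in $T_z$ and $T_{z'}$ of the two ends of $e_{\pi(z)\pi(z')}$ form the \emph{link} of $zz'$, and are joined by $\omega(zz')$ edges.
\item Every other pair of distinct vertices is joined by one edge.
\end{enumerate}

\subsection{Counting embeddings}

We begin with the intended embeddings. A \emph{section} is a homomorphism $\sigma: J \rightarrow B$ such that $\pi \circ \sigma$ is the identity, and its \emph{value} is
$$\val(\sigma) = \Lambda^{-|V(J)|} \prod_{ab \in E(J)} \omega(\sigma(a)\sigma(b)).$$

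\begin{lma}\label{lma:lower}
There are at least $\Lambda^{|V(H)|} \sum_{\sigma} \val(\sigma)$ embeddings of $H$ in $G$ that send every edge of $T$ to a tree pair, where the sum is over all sections.
\end{lma}
\begin{proof}
Suppose there are $r$ spare components. Given $\sigma$, map each $T_a$ to its copy $T_{\sigma(a)}$, and each spare component to any one of its copies. This gives $\Lambda^r$ injections. The forest $T$ has $|V(H)|-|V(J)|-r$ edges, each $e_{ab}$ is sent to the link of $\sigma(a)\sigma(b)$, and all other multiplicities are at least one. Each injection therefore gives at least $\Lambda^{|V(H)|-r}\val(\sigma)$ embeddings. Different sections give different injections.
\end{proof}

Now let $F$ be any graph on at most $h$ vertices, and let $\varphi: V(F) \rightarrow V(G)$ be any injection. The edges of $F$ that are sent to tree pairs form a spanning forest of $F$, because $\varphi$ is injective. We call the components of this forest \emph{pieces}, and say that a piece is \emph{at} the node $z$ if it is mapped into $T_z$. The \emph{support} $A_{\varphi}$ is the set of nodes at which there is a piece, so $|A_{\varphi}| \leq h$.

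Let $M_{\varphi}$ be the graph whose vertices are the pieces at nodes, with one edge for each edge of $F$ that is sent to a link. There is at most one link between any two trees, and each link is the image of at most one edge of $F$. Hence $M_{\varphi}$ is a simple graph, it is a minor of $F$, and its edges correspond to distinct edges of $B$, whose weights they inherit. We set
$$\val(\varphi) = \Lambda^{-|V(M_{\varphi})|} \prod_{e \in E(M_{\varphi})} \omega(e).$$

\begin{lma}\label{lma:upper}
Let $\Phi$ be a set of injections $V(F) \rightarrow V(G)$, let $\mathcal{A}$ be the set of their supports, and suppose that the function $u$ satisfies $\val(\varphi) \leq u(A_{\varphi})$ for all $\varphi \in \Phi$. Then the number of embeddings arising from $\Phi$ is $\lesssim \Lambda^{|V(F)|} \sum_{A \in \mathcal{A}} u(A)$.
\end{lma}
\begin{proof}
If $\varphi$ has $p$ pieces, then exactly $|V(F)|-p$ edges are sent to tree pairs. Let $C$ be the set of copies of spare components that meet the image of $\varphi$. Then $p \geq |V(M_{\varphi})| + |C|$, so $\varphi$ gives at most $\Lambda^{|V(F)|-|C|}\val(\varphi)$ embeddings.

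Once $A_{\varphi}$ and $C$ are fixed, the image of $\varphi$ lies in at most $h$ given trees, so there are at most $h^{2h}$ choices for $\varphi$. It remains to sum over $C$, and $\sum_C \Lambda^{-|C|} \leq (1+1/\Lambda)^{h\Lambda} \leq e^h$.
\end{proof}

\subsection{Good templates}

An injection $\varphi$, or an embedding arising from it, is \emph{revealing} if the union of the labels of the nodes in $A_{\varphi}$ contains a $k$-clique of $\Gamma$. This union has at most $2h$ vertices, so such a clique can then be found by exhaustive search.

\begin{adef}
Let $\mathcal{F}$ be a set of graphs on at most $h$ vertices, and let $\theta > 0$. A template is \emph{good} for $\mathcal{F}$, with threshold $\theta$, if:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $n^2 \leq \Lambda \lesssim n^{20}$ and $|V(B)| \lesssim \Lambda$;
\item if $\Gamma$ has a $k$-clique, then $\sum_{\sigma} \val(\sigma) \gtrsim n^{2g}\theta$;
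\item for every host built from the template and every $F \in \mathcal{F}$, the number of embeddings of $F$ that are not revealing is $\lesssim \theta \Lambda^{|V(F)|}$.
\end{enumerate}
\end{adef}

Condition (G1) gives $|V(G)| \lesssim \Lambda$. Since all multiplicities are at most $\Lambda^2$, the maximum degree $\Delta(G)$ and the size of the host satisfy
\begin{equation}\label{eq:size}
\Delta(G) \lesssim \Lambda^3 \qquad \text{and} \qquad \|G\| \lesssim \Lambda^4 \lesssim n^{80}.
\end{equation}
It is important that this exponent depends on neither $k$ nor $g$.

\section{Patterns with a large complete bipartite minor}
\label{sec:dense}

Let $J_1$ be the complete bipartite graph with parts of sizes $K$ and $L$. We identify the first part with the set of two-element subsets of $[k]$, and the second with $[L]$. In this section we prove the following result.

\begin{prop}\label{prop:dense}
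There is a randomised algorithm, running in time $\lesssim n^{O(1)}$, which constructs a template over $J_1$ satisfying \textup{(G1)}. With probability at least $9/10$, the template is good for the set of all graphs on at most $h$ vertices, with threshold $1$.
\end{prop}

Let $q$ be the least power of two with $q^K \geq n^2$, so that $q^K \lesssim n^2$. Set
$$d = K+k+1 \qquad \text{and} \qquad \Lambda = q^{2K}.$$
The graph $B$ is bipartite, with parts $X = E(\Gamma)$ and $Y = [L] \times [q^d]$. If $x \in X$ joins $V_i$ to $V_j$, then $\pi(x) = \{i,j\}$ and the label of $x$ is its pair of ends. For $y \in Y$, we let $\pi(y)$ be the first coordinate of $y$, and the label is empty.

Each $y \in Y$ \emph{marks} each vertex and each edge of $\Gamma$ with probability $1/q$, all these choices being independent. We join $y$ to $x$ in $B$ if $y$ has marked $x$ and both ends of $x$. Every edge of $B$ has weight $q^2$. Since $k \geq 4$ we have $d \leq 2K$, so (G1) holds.

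For $S \subseteq X$, let $v(S)$ be the number of vertices of $\Gamma$ covered by $S$, and put $c(S) = |S| + v(S)$. A given $y \in Y$ is adjacent to all of $S$ with probability $q^{-c(S)}$. Proposition \ref{prop:dense} follows from the next two lemmas.

\begin{lma}
With probability at least $19/20$, condition \textup{(G2)} holds with $\theta = 1$.
\end{lma}
\begin{proof}
Let $S$ be the edge set of a $k$-clique, so $c(S) = d-1$. For each $j \in [L]$, the number of common neighbours of $S$ in $\pi^{-1}(j)$ is binomially distributed with mean $q$. By Chebyshev's inequality it is less than $q/2$ with probability at most $4/q$. As $n$ is large we have $4L/q \leq 1/20$, so with probability at least $19/20$ there are at least $(q/2)^L$ sections that use $S$.

Each section has value $q^{2KL-2K(K+L)} = q^{-2K^2}$. The total value is therefore at least $2^{-L}q^{gK} \gtrsim n^{2g}$.
\end{proof}

\begin{lma}
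With probability at least $19/20$, condition \textup{(G3)} holds with $\theta = 1$ for all graphs on at most $h$ vertices.
\end{lma}
\begin{proof}
We first claim that every $S \subseteq X$ which is not the edge set of a $k$-clique satisfies
\begin{equation}\label{eq:key}
2(|S|-K) \leq
\begin{cases}
c(S)-d & \text{if } v(S) \leq k,\\
2(c(S)-d) & \text{if } v(S) > k.
\end{cases}
\end{equation}
We have $c(S)-d = (|S|-K) + (v(S)-k-1)$, which gives the second case. The first case is equivalent to $|S|-v(S) < K-k$. If $v(S)=k$, this holds because $|S|<K$. If $v(S)<k$, it holds because $\binom{v}{2}-v < \binom{k}{2}-k$ whenever $0 \leq v<k$ and $k \geq 4$.

A \emph{configuration} consists of sets $P \subseteq X$ and $Q \subseteq Y$, each of size at most $h$, and a set $S_y \subseteq P$ for each $y \in Q$. It is \emph{present} if each $y \in Q$ is adjacent in $B$ to all of $S_y$, and its \emph{mass} is
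$$q^{-K|P|} \prod_{y \in Q} q^{c(S_y)-d}.$$
Let $Z$ be the total mass of the configurations that are present. A configuration is present with probability $\prod_{y \in Q} q^{-c(S_y)}$, and there are at most $2^{h^2}$ configurations with given $P$ and $Q$. Hence
$$\mathbb{E}[Z] \leq 2^{h^2} \sum_{P,Q} q^{-K|P|-d|Q|} \leq 2^{h^2}(1+q^{-K})^{|X|}(1+q^{-d})^{|Y|} \leq 2^{h^2}e^{1+L}.$$
By Markov's inequality, with probability at least $19/20$ we have $Z \leq 20 \cdot 2^{h^2}e^{1+L} \lesssim 1$. We assume from now on that this is so.

Let $\varphi$ be an injection that is not revealing, and let $A$ be its support. Put $P = A \cap X$ and $Q = A \cap Y$, and for $y \in Q$ let $S_y$ be the set of all neighbours of $y$ in $P$. This configuration is present; write $w(A)$ for its mass. There is at least one piece at each node of $A$, and the edges of $M_{\varphi}$ correspond to distinct edges of $B[A]$, so
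$$\val(\varphi) \leq q^{-2K|P|} \prod_{y \in Q} q^{2(|S_y|-K)}.$$
No $S_y$ is the edge set of a $k$-clique. Setting $Q^+ = \{y \in Q : v(S_y) > k\}$, we deduce from \eqref{eq:key} that
$$\val(\varphi) \leq \Bigg( q^{-K|P|} \prod_{y \in Q} q^{c(S_y)-d} \Bigg) \Bigg( q^{-K|P|} \prod_{y \in Q^+} q^{c(S_y)-d} \Bigg).$$
The first factor is $w(A)$. The second is also the mass of a configuration that is present, and so is at most $Z$. Different supports give different configurations, so $\sum_A Z\,w(A) \leq Z^2 \lesssim 1$. The result now follows from Lemma \ref{lma:upper} with $u(A) = Z\,w(A)$.
\end{proof}

\section{Patterns with no large complete bipartite minor}
\label{sec:sparse}

We now construct a template over a planar graph. Set
$$b = 2^{K+L}, \qquad s = 9(b+2) \qquad \text{and} \qquad m = s(k^2+g),$$
and note that $m \geq 2L$. By Theorem \ref{thm:mader}, a simple graph $M$ with no $J_1$ minor has at most $b|V(M)|$ edges. Let $J_2$ be the planar graph obtained from the $km \times km$ grid by attaching, to each grid vertex $a$, a path $a\,a'\,a''$ on two new vertices.

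\begin{prop}\label{prop:sparse}
There is a deterministic algorithm, running in time $\lesssim n^{O(1)}$, which constructs a template over $J_2$ and a number $\theta$. The template is good, with threshold $\theta$, for the set of all graphs on at most $h$ vertices that have no $J_1$ minor.
\end{prop}

\subsection{The construction}

Divide the grid into $k^2$ \emph{blocks}, each an $m \times m$ grid, indexed in the natural way by pairs $(i,j) \in [k]^2$. There are $\beta = 2k(k-1)$ pairs of neighbouring blocks, and each such pair is joined by $m$ grid edges. We write $\delta(a) \in \{2,3,4\}$ for the degree of a grid vertex $a$ within its own block.

A \emph{tile} for block $(i,j)$ is a pair $(u,v) \in V_i \times V_j$, where $u=v$ if $i=j$, and $uv \in E(\Gamma)$ if $i \neq j$. There are at most $n^2$ tiles in total. Tiles for $(i,j)$ and $(i,j+1)$ are \emph{compatible} if their first entries agree, and tiles for $(i,j)$ and $(i+1,j)$ are compatible if their second entries agree. A \emph{tiling} is a choice of one tile for each block such that all neighbouring tiles are compatible. Tilings correspond exactly to $k$-cliques: the clique $\{u_1,\ldots,u_k\}$ with $u_i \in V_i$ corresponds to choosing $(u_i,u_j)$ for block $(i,j)$.

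Let $q$ be the least integer with $q^s \geq n^2$, so that $q^s \lesssim n^2$, and set
$$\rho = q^{2s}, \qquad \Lambda = \rho^5 \qquad \text{and} \qquad \theta = q^{m(\beta-1)+sk^2}.$$
For each grid vertex $a$ and each tile $t=(u,v)$ for the block containing $a$, there is a node $(a,t)$ with label $\{u,v\}$, which $\pi$ maps to $a$. The vertices $a'$ and $a''$ are themselves nodes; they have empty labels and are fixed by $\pi$. There are four kinds of edge in $B$:
\begin{itemize}
\item an \emph{inner} edge of weight $\rho^2$ joins $(a_1,t)$ to $(a_2,t)$ when $a_1a_2$ is a grid edge within a block;
\item a \emph{seam} edge of weight $q$ joins $(a_1,t_1)$ to $(a_2,t_2)$ when $a_1a_2$ is a grid edge between two blocks and the tiles $t_1$ and $t_2$ are compatible;
\item a \emph{pin} edge of weight $\rho^{5-\delta(a)}$ joins each $(a,t)$ to $a'$;
\item an \emph{anchor} edge of weight $\rho^{10}$ joins $a'$ to $a''$.
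\end{itemize}
Condition (G1) is immediate.

To compute values, we share the weight of each non-seam edge between its ends. An inner edge gives a factor $\rho$ to each end, a pin edge gives all of its weight to $(a,t)$, and an anchor edge gives a factor $\rho^5$ to each end. Every node then receives exactly $\rho^5 = \Lambda$. If $\Gamma$ has a $k$-clique, the corresponding tiling therefore defines a section of value
$$q^{m\beta} = \theta q^{sg} \geq n^{2g}\theta,$$
and so (G2) holds.

\subsection{The structure of an embedding}

Fix a graph $F$ on at most $h$ vertices with no $J_1$ minor, and an injection $\varphi$ of $V(F)$ into a host. Write $M = M_{\varphi}$. Since $M$ is a minor of $F$, it has no $J_1$ minor.

A piece at $(a,t)$ is \emph{complete} if every inner or pin edge of $B$ at $(a,t)$ corresponds to an edge of $M$ incident with this piece; otherwise it is \emph{defective}. Each link is used at most once. Consequently there is at most one complete piece at any node, and complete pieces at the two ends of an inner edge are adjacent in $M$.

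A tile $t$ is \emph{used} if there is a piece at one of its nodes $(a,t)$. Let $D_t$ be the number of defective pieces at nodes of $t$, and let $\eta$ be the number of seam edges in $M$. When we share out the weights of the edges of $M$ as above, each piece receives at most $\Lambda$, and each defective piece receives at most $\Lambda/\rho$. Hence
\begin{equation}\label{eq:defects}
\val(\varphi) \leq q^{\eta} \prod_t \rho^{-D_t}.
\end{equation}

The nodes of a tile form an $m \times m$ grid, whose rows and columns we call \emph{lines}. A line is \emph{full} if there is a complete piece at each of its nodes. If there is a complete piece at a node, then there is some piece at each neighbouring node of the tile. Moving along a line, we obtain the following fact.
\begin{equation}\label{eq:lines}
\text{A line that contains a piece is either full or contains a defective piece.}
\end{equation}
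We call a tile $t$ \emph{main} if it has a full line and $D_t \leq m/2$. Any other used tile is called \emph{stray}.

\begin{lma}\label{lma:unique}
Each block has at most one main tile.
\end{lma}
\begin{proof}
Let $t$ be a main tile, and suppose by symmetry that it has a full row. Every column then contains a piece, so by \eqref{eq:lines} at least $m - D_t \geq L$ columns are full. Applying the same argument to a full column, we see that at least $L$ rows are full.

Suppose that $t_1$ and $t_2$ are distinct main tiles for one block. Choose $L$ full rows of $t_1$ and $L$ full columns of $t_2$, and let $a$ be a grid vertex at which a chosen row meets a chosen column. The links of the pin edges at $(a,t_1)$ and $(a,t_2)$ have the same end in $T_{a'}$. The complete pieces at these two nodes are therefore adjacent in $M$ to a common piece $p_a$ at $a'$.

For each chosen row, contract its complete pieces together with the $L$ pieces $p_a$ belonging to that row. For each chosen column, contract its complete pieces. These $2L$ sets are disjoint and connected, and every row set is adjacent to every column set. Since $L \geq K$, we have found a $J_1$ minor in $M$, a contradiction.
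\end{proof}

A piece at a node of a tile is a \emph{border piece} if the node lies in the first or last row or column of the tile. Both ends of a seam edge of $M$ are border pieces.

\begin{lma}\label{lma:stray}
If $t$ is a stray tile, then $D_t \geq 1$ and $t$ has at most $9D_t$ border pieces.
\end{lma}
\begin{proof}
If $D_t=0$, then by \eqref{eq:lines} any line containing a piece is full, and $t$ would be main. For the second claim, it suffices to show that $t$ has at most $8D_t$ complete border pieces. There are at most $4m$ of them, so we may assume that $D_t \leq m/2$, and hence that no line is full. By \eqref{eq:lines}, each complete border piece is at an end of a line that contains a defective piece. There are at most $2D_t$ such lines, and so at most $4D_t$ complete border pieces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
It remains to verify (G3). Suppose that $\varphi$ is not revealing. Let $R$ be the set of used tiles, and let $D$ be the sum of $D_t$ over the stray tiles. By Lemmas \ref{lma:unique} and \ref{lma:stray} we have $D \geq |R|-k^2$, and the stray tiles have at most $9D$ border pieces in total. We count the seam edges of $M$ in three groups.
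\begin{enumerate}
\item Those between two stray tiles lie in a subgraph of $M$ on at most $9D$ vertices, so there are at most $9bD$ of them.
\item A grid vertex has at most two neighbours in other blocks, and each of those blocks has at most one main tile. Thus each border piece of a stray tile has at most two seam edges to main tiles, giving at most $18D$ edges.
\item Main tiles for neighbouring blocks are joined by at most $m$ seam edges, and by none unless they are compatible. The main tiles do not form a tiling, since $\varphi$ is not revealing. At least one of the $\beta$ pairs of neighbouring blocks therefore contributes nothing, and there are at most $m(\beta-1)$ edges between main tiles.
\end{enumerate}
Hence $\eta \leq m(\beta-1) + sD$, and \eqref{eq:defects} gives
$$\val(\varphi) \leq q^{m(\beta-1)-sD} \leq \theta q^{-s|R|}.$$
The support of $\varphi$ determines $R$. Conversely, since $|R| \leq h$, each $R$ arises from at most $2^{(h+1)|V(J_2)|} \lesssim 1$ supports. Finally,
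$$\sum_R q^{-s|R|} \leq (1+q^{-s})^{n^2} \leq e,$$
so (G3) follows from Lemma \ref{lma:upper}.
\end{proof}

\section{The dichotomy}
\label{sec:dichotomy}

We now combine the two constructions.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:property}]
Proposition \ref{prop:easy} shows that statement 1 implies statements 2 and 4, and statement 2 clearly implies statement 3. Suppose that $\mathcal{H}$ has unbounded treewidth. We show that either of statements 3 and 4 gives a randomised fpt-algorithm for \textsc{Multicolour Clique}. Let $\alpha$ be the constant associated with the assumed algorithm, and set $g = 80\alpha+1$.

Given $\Gamma$ and $k$, we enumerate $\mathcal{H}$ until we find a graph $H_0$ that has $J_2$ as a minor. By Theorem \ref{thm:grid} this search ends, and $h = |V(H_0)|$ is a computable function of $k$. For $\Sub(\mathcal{H})$ we set $\mathcal{F} = \{H_0\}$. For $\Prop(\mathcal{H})$ we let $\mathcal{F}$ contain one graph of each $h$-vertex isomorphism type in $\mathcal{H}$.

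If some $H \in \mathcal{F}$ has a $J_1$ minor, we take a model of $J_1$ in $H$ and the template of Proposition \ref{prop:dense}. Otherwise we take a model of $J_2$ in $H_0$ and the template of Proposition \ref{prop:sparse}. In either case we can build the host $G$ in time $\lesssim n^{O(1)}$, and with probability at least $9/10$ the template is good for $\mathcal{F}$. Assume that it is, and let $N$ be the number of subgraphs of $G$ isomorphic to a member of $\mathcal{F}$.

Whether an embedding is revealing depends only on its image, so we may speak of revealing subgraphs. By (G3), the number of these $N$ subgraphs that are not revealing is $\lesssim \theta\Lambda^h$. In particular, $N \lesssim \theta\Lambda^h$ if $\Gamma$ has no $k$-clique. If $\Gamma$ has a $k$-clique, then $N \gtrsim n^{2g}\theta\Lambda^h$ by (G2) and Lemma \ref{lma:lower}.

By \eqref{eq:size}, a polynomial-factor fpt-approximation has an error factor $\lesssim n^{80\alpha} = n^{g-1}$. When it succeeds, its output is $\lesssim n^{g-1}\theta\Lambda^h$ if there is no $k$-clique, and $\gtrsim n^{g+1}\theta\Lambda^h$ if there is one. As $n$ is large, comparing the output with $n^g\theta\Lambda^h$ decides the instance correctly with probability at least $\frac{9}{10}\cdot\frac{3}{4} > \frac{2}{3}$.

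Suppose instead that we have an fpt-sampler. If $\Gamma$ has a $k$-clique, the proportion of subgraphs that are not revealing is $\lesssim n^{-2g}$. With overall probability greater than $1/2$, the sampler therefore returns a revealing subgraph, from which we extract a $k$-clique. We answer ``yes'' only when a clique has been found, so repetition reduces the error probability.
\end{proof}

\section{Application to simple graphs}
\label{sec:simple}

In this section we prove Theorem \ref{thm:simple}. We replace parallel edges by paths of length two. The pattern can use these paths in many different ways, and we control them all by applying (G3) to a family of minors of the pattern.

Let $H$ be a subdivided graph. Isolated vertices multiply the number of embeddings by a known factor, and do not affect the distribution of the other vertices in a uniform embedding, so we may assume that there are none. Put $\chi = |V(H)|-|E(H)|$.

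We call $I \subseteq V(H)$ \emph{admissible} if it is an independent set of vertices of degree at most two. We write $I_1$ and $I_2$ for its vertices of degree one and two respectively, and set $\wt(I) = 3|I_1|+|I_2|$. Let $H_I$ be obtained from $H$ by deleting $I_1$ and replacing each vertex of $I_2$ by an edge between its two neighbours. This is a minor of $H$, and it is simple because $H$ has no cycle of length three or four. The edges of $H-I$ are the \emph{short} edges of $H_I$. There are $\ell(I) = |E(H)|-|I_1|-2|I_2|$ of them, so
\begin{equation}\label{eq:euler}
|V(H_I)| - \ell(I) + 3|I_1| = \chi + \wt(I).
\end{equation}

\begin{lma}\label{lma:model}
Let $I$ be a maximal admissible set. Suppose that $J$ is a minor of a graph $J^+$ of minimum degree at least three, and that $J^+$ is a minor of $H$. Then $J$ has a model in $H_I$ whose forest contains every short edge.
\end{lma}
\begin{proof}
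By maximality, each vertex of degree at most two outside $I$ has a neighbour in $I$, and so lies on at most one short edge. Every edge of $H$ has an end of degree at most two. It follows that the short edges form a forest of stars.

Let $H'$ be the simple graph obtained from $H_I$ by contracting these stars. We can obtain $H'$ from $H$ by repeatedly contracting a vertex of degree at most two into one of its neighbours. This operation increases no degree. It also preserves $J^+$ as a minor, since such a vertex cannot form a branch set of $J^+$ by itself. Thus $J$ has a model in $H'$, and expanding the stars gives the required model in $H_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Only the hardness statements need proof, so suppose that $\mathcal{H}$ has unbounded treewidth. Add edges to $J_2$ to obtain a planar triangulation $J_2^+$, which has minimum degree at least three. By Theorem \ref{thm:grid} we can find $H \in \mathcal{H}$ with a $J_2^+$ minor. Set $h=|V(H)|$, let $I$ be an admissible set of maximum weight, and let
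$$\mathcal{F} = \{H_{I'} : I' \text{ is admissible}\}.$$

If $H$ has a $J_1$ minor, we take $J=J_1$ and use Proposition \ref{prop:dense}. Otherwise no member of $\mathcal{F}$ has a $J_1$ minor, and we take $J=J_2$ and use Proposition \ref{prop:sparse}. With probability at least $9/10$ the template is good for $\mathcal{F}$, and we assume that it is. Lemma \ref{lma:model}, applied with $J^+=J_1$ or $J^+=J_2^+$, gives a model of $J$ in $H_I$ whose forest contains every short edge. Let $G$ be the resulting host.

We form a simple graph $G^*$ from $G$ in three steps. First we subdivide every edge once. We then join each tree pair by a single direct edge. Finally we attach $\Lambda^3$ leaves to each vertex of $G$. By \eqref{eq:size}, $\Delta(G^*) \lesssim \Lambda^3$ and $\|G^*\| \lesssim n^{80}$.

Consider an embedding $\psi$ of $H$ in $G^*$. The vertices that it sends outside $V(G)$ form an admissible set $I'$. The restriction of $\psi$ to $V(H_{I'})$ is an injection into $V(G)$ that sends every short edge to a tree pair; we call $\psi$ revealing if this injection is revealing. For each edge of $H_{I'}$ that is not short, $\psi$ selects an edge of $G$. Choosing one of $\Lambda$ parallel edges for each short edge, we obtain $\Lambda^{\ell(I')}$ embeddings of $H_{I'}$ in $G$.

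Each of these embeddings determines $\psi$ except on $I'_1$, where there are $\lesssim \Lambda^{3|I'_1|}$ possibilities. By (G3) and \eqref{eq:euler}, the number of non-revealing $\psi$ with a given set $I'$ is therefore
$$\lesssim \theta\Lambda^{|V(H_{I'})|-\ell(I')+3|I'_1|} = \theta\Lambda^{\chi+\wt(I')} \leq \theta\Lambda^{\chi+\wt(I)}.$$
There are at most $2^h$ sets $I'$, so the total number of non-revealing embeddings of $H$ in $G^*$ is $\lesssim \theta\Lambda^{\chi+\wt(I)}$.

Now suppose that $\Gamma$ has a $k$-clique. By (G2) and Lemma \ref{lma:lower}, there are $\gtrsim n^{2g}\theta\Lambda^{|V(H_I)|}$ embeddings of $H_I$ in $G$ that send every short edge to a tree pair. These correspond, in groups of $\Lambda^{\ell(I)}$, to distinct embeddings of $H-I_1$ in $G^*$. Each of the latter extends to $H$ in at least $(\Lambda^3-h)^{|I_1|}$ ways, using the new leaves. By \eqref{eq:euler}, the number of embeddings of $H$ in $G^*$ is $\gtrsim n^{2g}\theta\Lambda^{\chi+\wt(I)}$.

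The proof is now completed exactly as in Section \ref{sec:dichotomy}, with $G^*$ in place of $G$ and $\Lambda^{\chi+\wt(I)}$ in place of $\Lambda^h$.
\end{proof}

\section{Conclusions and open problems}

We have shown that, unless \textsc{Clique} has a randomised fpt-algorithm, bounded treewidth is exactly the condition under which small subgraphs of a multigraph can be approximately counted or sampled. This holds both for classes of individual patterns and for arbitrary decidable properties. There is no intermediate level of approximability: either there is an FPTRAS, or no polynomial factor can be achieved. For these problems, therefore, colour coding already covers every tractable case.

The main remaining question is whether Theorem \ref{thm:main} holds for simple hosts and all patterns. The argument of Section \ref{sec:simple} needs the pattern to have many vertices of degree two, no two of which share both neighbours. If several did, they could collect the weight of one link several times. In exact counting, the hardness of weighted $k$-matchings \cite{bc} was a step towards the unweighted result, and it would be interesting to know whether the multiplicities can be removed here too.

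Our reduction uses randomness only in Section \ref{sec:dense}. For classes that exclude some fixed minor it is deterministic once $k$ is large, and so rules out deterministic approximation algorithms under the assumption that $\mathrm{FPT} \neq \mathrm{W}[1]$. An explicit construction of the template in Section \ref{sec:dense} would extend this to all classes. Finally, we have not tried to determine how the exponent of the best approximation algorithm grows with the treewidth of the pattern.

\begin{thebibliography}{99}

\bibitem{ar} V. Arvind and V. Raman, Approximation algorithms for some parameterized counting problems, \emph{ISAAC 2002}, LNCS 2518, 453--464.

\bibitem{bc} M. Bl\"aser and R. Curticapean, Weighted counting of $k$-matchings is \#W[1]-hard, \emph{IPEC 2012}.

\bibitem{br} M. Bressan and M. Roth, Exact and approximate pattern counting in degenerate graphs: new algorithms, hardness results, and complexity dichotomies, \emph{FOCS 2021}; arXiv:2103.05588.

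\bibitem{bz} A. Bulatov and S. \v{Z}ivn\'y, Approximate counting CSP seen from the other side, \emph{ACM Trans. Comput. Theory} 12 (2020).

\bibitem{cgl} Y. Chen, M. Grohe and B. Lin, The hardness of embedding grids and walls, \emph{WG 2017}; arXiv:1703.06423.

\bibitem{cm} R. Curticapean and D. Marx, Complexity of counting subgraphs: only the boundedness of the vertex-cover number counts, \emph{FOCS 2014}; arXiv:1407.2929.

\bibitem{dlm} H. Dell, J. Lapinskas and K. Meeks, Approximately counting and sampling small witnesses using a colorful decision oracle, \emph{SIAM J. Comput.} 51 (2022).

\bibitem{fhrv} M. Fellows, D. Hermelin, F. Rosamond and S. Vialette, On the parameterized complexity of multiple-interval graph problems, \emph{Theoret. Comput. Sci.} 410 (2009), 53--61.

\bibitem{grohe} M. Grohe, The complexity of homomorphism and constraint satisfaction problems seen from the other side, \emph{J. ACM} 54 (2007).

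\bibitem{klm} R. Karp, M. Luby and N. Madras, Monte-Carlo approximation algorithms for enumeration problems, \emph{J. Algorithms} 10 (1989), 429--448.

\bibitem{lin} B. Lin, The parameterized complexity of the $k$-biclique problem, \emph{J. ACM} 65 (2018).

\bibitem{mader} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{marx} D. Marx, On the optimality of planar and geometric approximation schemes, \emph{FOCS 2007}, 338--348.

\bibitem{meeks-tw} K. Meeks, The challenges of unbounded treewidth in parameterised subgraph counting problems, \emph{Discrete Appl. Math.} 198 (2016), 170--194; arXiv:1402.5857.

\bibitem{meeks-enum} K. Meeks, Randomised enumeration of small witnesses using a decision oracle, \emph{Algorithmica} 81 (2019), 519--540.

\bibitem{nss} M. Naor, L. Schulman and A. Srinivasan, Splitters and near-optimal derandomization, \emph{FOCS 1995}, 182--191.

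\bibitem{rs} N. Robertson and P. Seymour, Graph minors. V. Excluding a planar graph, \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\end{thebibliography}

\end{document}
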